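\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{sbpara}[subsubsection]{}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Heights and compactifications of $S$-arithmetic quotients for $\PGL_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

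\begin{abstract}
Let $F$ be a global field, and let $X$ be the product of the symmetric spaces and Bruhat-Tits buildings of $\PGL_d$ over a nonempty finite set $S$ of places that includes the archimedean ones. Fukaya, Kato, and Sharifi attached rational boundaries to $X$ and showed that the resulting spaces have compact Hausdorff quotients by $S$-arithmetic groups. We give a short proof of their theorem, for both of their boundaries and both of their topologies. The Hausdorff property is deduced from the finiteness of the set of lines of bounded height, with no use of Siegel sets. Compactness then follows from the argument of Hermite and Minkowski, applied to interior points only.
\end{abstract}

\section{Introduction}

\begin{para}\label{half}
A point $z$ of the upper half-plane $\mathfrak H$ assigns to $(a,b)\in\Z^2$ the length $|a+bz|$. As the imaginary part of $z$ grows, $(1,0)$ keeps length $1$, and the vectors off the line through $(1,0)$ become uniformly long. Thus a cusp can be read off from the short vectors of any point near it. This is the reason that $\SL_2(\Z)\bs(\mathfrak H\cup\mathbb P^1(\Q))$ is Hausdorff at its cusp. In this paper, we show that the same reason suffices for $\PGL_d$ over any global field.
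\end{para}

\begin{para}
Let $F$ be a global field and $d\ge1$. For a place $v$, write $X_v$ for the space of norms on $F_v^d$ up to scaling, and for a finite set $S$ of places, write $X_S=\prod_{v\in S}X_v$. Suppose that $S=S_1\amalg S_2$, where $S_1$ is nonempty and includes every archimedean place. Fukaya, Kato, and Sharifi \cite{FKS} enlarged $X_{S_1}$ to a space $\bar X_{F,S_1}$, a point of which is a flag in $F^d$ with classes of norms on its graded pieces. They proved the following, in which $O_S$ is the ring of $S$-integers.
\end{para}

\begin{thm}\label{intro}
If $\Gamma$ has finite index in $\PGL_d(O_S)$, then $\Gamma\bs(\bar X_{F,S_1}\times X_{S_2})$ is compact and Hausdorff, and $\Gamma\bs X_S$ is open and dense in it.
\end{thm}

\begin{para}
Their full result \cite[Theorem 4.1.4]{FKS} also covers a smaller space $\bar X^\flat_{F,S_1}$, two topologies on each space, adelic quotients, and the Hausdorff property for subgroups of infinite index. We prove it in that generality as Theorem \ref{main}.
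\end{para}

\begin{para}
For a number field with $S_1$ the set of archimedean places, Theorem \ref{intro} goes back to Satake \cite{Sa} when $S_2$ is empty. Ji, Murty, Saper, and Scherk \cite{JMSS} allowed any $S_2$, building on the work of Borel and Serre \cite{BS}.

The only earlier proof of the general case that we know is that of \cite[\S\S4.2--4.5]{FKS}. It quotes two theorems of reduction theory from Godement \cite{Go} and Harder \cite{Ha}: translates of a Siegel set cover the space, and overlaps far out in a Siegel set come from parabolic subgroups. Both are then extended to the boundary. After this, the coordinates on overlapping Siegel sets are compared, and neighborhoods of boundary points are described by Siegel sets, for each of the two spaces in turn.
\end{para}

\begin{para}
The proof given here has three steps.
\begin{enumerate}
\item[(1)] As interior points approach a point $a$, their vectors of bounded height single out the first subspace attached to $a$, together with its norms (\S\ref{near}).
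\item[(2)] An arithmetic group respects heights up to scaling, and only finitely many lines have bounded height. This gives the Hausdorff property for $\bar X^\flat_{F,S_1}$ and, on passing to successive quotients of $F^d$, for $\bar X_{F,S_1}$ (\S\ref{haus}).
\item[(3)] A compact subset of a Hausdorff quotient is closed. So for compactness it is enough to move interior points into a fixed compact set (\S\ref{comp}).
\end{enumerate}
The theorem on overlaps, the extensions to the boundary, the comparison of coordinates, and the description of neighborhoods are all avoided. The covering theorem is proved directly in the form that we need. From \cite{FKS} we take only definitions. The arithmetic that we assume is the basic theory of adeles and ideles stated in \ref{adeles}.
\end{para}

\begin{para}
Several of the ideas are old. Recognizing a cusp by its short vectors or small sublattices is a basic principle of reduction theory, made systematic by Stuhler \cite{St} and Grayson \cite{Gr}. Studying a boundary through convergent families of interior points is the viewpoint of Borel and Ji \cite{BJ}. Lemma \ref{north} is Northcott's finiteness property. Proposition \ref{red} is classical, and its proof is a version of the adelic Hermite-Minkowski argument of \cite{Go}. Our contribution is the direct route from these ideas to the theorem, by way of \ref{flag}, \ref{flat}, and \ref{key}.
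\end{para}

\begin{para}
Section \ref{local} collects facts on norms. Section \ref{global} defines the spaces and studies heights on them, and Section \ref{quot} proves the theorem. As the spaces need not be first countable, we use nets. The letter $n$ always runs over a directed set, and ``eventually'' means for all sufficiently large $n$.
\end{para}

\section{Norms over local fields}\label{local}

In this section, $E$ is a local field and $|\;\;|$ is its normalized absolute value (the square of the usual one if $E\cong\C$). We fix an $E$-vector space $M$ of dimension $d\ge1$.

\subsection{Norms and weights}

\begin{sbpara}\label{norm}
The norm on $M$ with basis $(e_j)_j$ and weights $(r_j)_j\in\R_{>0}^d$ is the function
$$
\mu\Big(\sum_j a_je_j\Big)=
\begin{cases}
(\sum_j r_j^2|a_j|^2)^{1/2}&\text{if }E\cong\R,\\
\sum_j r_j|a_j|&\text{if }E\cong\C,\\
\max_j r_j|a_j|&\text{otherwise.}
\end{cases}
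$$
By a norm we mean a function of this form. The set of norms modulo $\R_{>0}$ is denoted by $X_M$. The rule $g\mu=\mu\circ g^{-1}$ gives an action of $\PGL(M)$ on $X_M$. We usually write $\tilde x$ for a norm in the class $x$.
\end{sbpara}

\begin{sbpara}\label{GS}
Fix a basis $(e_j)_j$. By Gram-Schmidt orthogonalization, every norm $\mu$ has a basis $(ge_j)_j$ with $g$ upper triangular and unipotent (for non-archimedean $E$, see \cite[II, \S1]{We}). It follows that $\mu$ induces a norm on every subquotient of $M$, by restricting and then taking infima over cosets. The weight $r_j$ of $ge_j$ is the norm of $e_j$ modulo $e_1,\dots,e_{j-1}$, so it is a function of $\mu$. We put
$$s(\mu)=(r_1\cdots r_d)^{1/d}.$$
This is $|\mu:e|^{1/d}$ in the notation of \cite[3.4.5]{FKS}.
\end{sbpara}

\subsection{The topology on $X_M$}

\begin{sbpara}\label{top}
Norms carry the topology of pointwise convergence, and $X_M$ carries the quotient topology. A family of norms that is bounded on a basis is equicontinuous on compact sets. Hence $\mu_n\to\mu$ if and only if $\mu_n/\mu\to1$ uniformly on the compact space $\mathbb P(M)$. The topology of $X_M$ is therefore given by the invariant metric
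$$
\delta(x,x')=\max_{\mathbb P(M)}\log(\tilde x/\tilde x')-\min_{\mathbb P(M)}\log(\tilde x/\tilde x')
$$
(compare Goldman and Iwahori \cite{GI}). The induced norms on subquotients, the weights $r_j$, and $s$ are monotone and homogeneous of degree one in $\mu$, so they are continuous. In particular, if $x_n\to x$ and $s(\tilde x_n)=s(\tilde x)=1$, then $\tilde x_n\to\tilde x$.
\end{sbpara}

\begin{sbpara}\label{action}
As is well known, the action of $\PGL(M)$ on $X_M$ is continuous and has compact stabilizers. Some compact set meets every orbit: choose $b\in E$ with $|b|>1$, and take the classes of the norms with a fixed basis and weights in $[1,|b|]$.
\end{sbpara}

\begin{sblem}\label{disc}
Suppose that $E$ is non-archimedean. If $x_n\to x$ and $g_nx_n\to x'$ in $X_M$, with $g_n\in\PGL(M)$, then eventually $g_nx=x'$.
\end{sblem}

\begin{proof}
We have $\delta(g_nx,x')\le\delta(x,x_n)+\delta(g_nx_n,x')\to0$. On nonzero vectors, $\log\tilde x$ and $\log\tilde x'$ take values in finitely many cosets of the discrete group $\log|E^\times|$. The numbers $\delta(g_nx,x')$ then also lie in finitely many cosets, so they are eventually zero.
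\end{proof}

\section{Spaces and heights over global fields}\label{global}

Let $F$ be a global field, $V=F^d$, and $G=\PGL_d$. Let $S_1$ be a nonempty finite set of places that includes the archimedean ones. We write $\A$ for the adeles of $F$ and $\A^T$ for the adeles outside a set $T$ of places. For an $F$-vector space $M$, put $M_v=F_v\otimes_FM$ and $X_{M,S_1}=\prod_{v\in S_1}X_{M_v}$. Thus $X_v=X_{V_v}$ and $X_{S_1}=X_{V,S_1}$. With $O_v$ the valuation ring of $F_v$, set
$$K_0=\prod_{v\notin S_1}\PGL_d(O_v)\subset G(\A^{S_1}),\qquad\Gamma_0=G(F)\cap K_0.$$

\subsection{The spaces and their topologies}

\begin{sbpara}\label{spaces}
An $F$-parabolic subgroup $P$ of $G$ is the stabilizer of a flag
$$0=V_{-1}\subsetneq V_0\subsetneq\dots\subsetneq V_m=V.$$
A point of $\bar X_{F,v}$ is a pair $(P,\mu)$ with $\mu=(\mu_i)_i\in\prod_{i=0}^mX_{(V_i/V_{i-1})_v}$. A point of $\bar X^\flat_{F,v}$ is a pair $(W,\mu)$ with $W$ a nonzero $F$-subspace of $V$ and $\mu\in X_{W_v}$. The subset $\bar X_{F,S_1}$ of $\prod_{v\in S_1}\bar X_{F,v}$ (resp., $\bar X^\flat_{F,S_1}$ of $\prod_{v\in S_1}\bar X^\flat_{F,v}$) is defined by asking that all components have the same $P$ (resp., $W$). Both sets contain $X_{S_1}$, and $(P,\mu)\mapsto(V_0,\mu_0)$ is a $G(F)$-equivariant surjection from the first to the second.

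Appending $(P)$ (resp., $(W)$) to the name of a space denotes the set of its points whose parabolic contains $P$ (resp., whose subspace contains $W$).
\end{sbpara}

\begin{sbpara}\label{chart}
Let $(e_j)_j$ be a basis of $V$, and let $B_u$ be its group of unipotent upper triangular matrices. The \emph{chart} of this basis is the map
$$\pi_v\colon B_u(F_v)\times\R_{\ge0}^{d-1}\to\bar X_{F,v}$$
defined as follows. The flag of $\pi_v(g,t)$ consists of $0$, $V$, and the spaces $Fe_1+\dots+Fe_j$ with $t_j=0$. The norm on each graded piece has as its basis the images of the corresponding $ge_j$, and its weights satisfy $r_j/r_{j+1}=t_j$. By \ref{GS}, the image of $\pi_v$ consists of all points whose flags are made up of spaces $Fe_1+\dots+Fe_j$.
\end{sbpara}

\begin{sbpara}\label{BStop}
A subset of $\bar X_{F,v}$ is open in the \emph{Borel-Serre topology} when its inverse image under every chart is open. (In \cite[3.3.9]{FKS}, the images of the charts are required to be open and to carry the quotient topologies. That implies the present description, which is all that we use.) We give $\bar X^\flat_{F,v}$ the quotient topology. The Borel-Serre topologies on $\bar X_{F,S_1}$ and $\bar X^\flat_{F,S_1}$ are those induced from the products.
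\end{sbpara}

\begin{sbpara}\label{Sat}
Let $P$ have flag $(V_i)_i$, and compute $s$ on each $(V_i/V_{i-1})_v$ with a fixed $F$-basis of $V_i/V_{i-1}$. Let $x=(Q,\mu)\in\bar X_{F,v}(P)$, and choose norms $\tilde x$ representing $\mu$. Since $V_i/V_{i-1}$ is a subquotient of a graded piece of $Q$, it inherits a norm $\gr_i\tilde x$ at $v$, with class $\gr_ix$. For $1\le i\le m$, put
$$
\theta_i(x)=\begin{cases}
0&\text{if $V_{i-1}$ is in the flag of $Q$},\\
s(\gr_{i-1}\tilde x)/s(\gr_i\tilde x)&\text{otherwise.}
\end{cases}
$$
A change of bases multiplies $\theta_i$ by a constant. For $x\in\bar X_{F,S_1}(P)$, put $\gr_ix=(\gr_ix_v)_v$ and $\theta_i(x)=\prod_{v\in S_1}\theta_i(x_v)$.

The \emph{Satake topology} on $\bar X_{F,S_1}$ is the coarsest one in which, for every $P$, the set $\bar X_{F,S_1}(P)$ is open and the maps $\gr_i$ and $\theta_i$ are continuous on it \cite[3.4.8]{FKS}.
\end{sbpara}

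\begin{sbpara}\label{Satflat}
For $\Gamma\subset G(F)$, let $\Gamma_{(W)}$ consist of the elements of $\Gamma$ having a lift to $\GL_d(F)$ that is the identity on $W$. The \emph{Satake topology} on $\bar X^\flat_{F,S_1}$ is generated, as $W$ varies, by the subsets of $\bar X^\flat_{F,S_1}(W)$ that are Borel-Serre open and $\Gamma_{0,(W)}$-stable \cite[3.4.16]{FKS}.
\end{sbpara}

We now have four topological spaces.

\begin{sblem}\label{basic}\
\begin{enumerate}
\item[(1)] Each Borel-Serre topology is finer than the corresponding Satake topology. Hence all four spaces are continuous images of $\bar X_{F,S_1}$ with its Borel-Serre topology.
\item[(2)] The set $X_{S_1}$ is dense in all four spaces.
\item[(3)] The group $G(F)$ acts on all four spaces by homeomorphisms.
\end{enumerate}
\end{sblem}

\begin{proof}
(1) Only $\bar X_{F,S_1}$ needs an argument, and we may work at one place and in one chart. Suppose that $\pi_v(g_0,t_0)=(Q,\mu)$ with $Q\supset P$. For $(g,t)$ near $(g_0,t_0)$, the point $\pi_v(g,t)$ lies in $\bar X_{F,v}(Q)\subset\bar X_{F,v}(P)$. So $\bar X_{F,v}(P)$ is open.

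Give each graded piece of $Q$ the norm whose basis comes from the $ge_j$, whose first weight is $1$, and whose weights have ratios $t_j$. These norms induce norms $\lambda_i$ on the $(V_i/V_{i-1})_v$ that are continuous in $(g,t)$, and $\gr_i\pi_v(g,t)$ is the class of $\lambda_i$. If $\lambda_{i-1}$ and $\lambda_i$ come from the same piece of $Q$, then $\theta_i=s(\lambda_{i-1})/s(\lambda_i)$. If they come from consecutive pieces, then $\theta_i$ is this ratio times $\prod_jt_j$, where $j$ runs over the indices of the basis of the earlier piece. In both cases, $\theta_i$ is continuous.

(2) A point of $\bar X_{F,S_1}$ has the form $(\pi_v(g_v,t_v))_v$ for a single basis of $V$. Replace the zero coordinates of the $t_v$ by $\epsilon>0$, let $\epsilon\to0$, and use (1).

(3) The group permutes the charts and the data of \ref{Sat}. In \ref{Satflat}, it replaces $\Gamma_0$ by a commensurable group $\Gamma'$, and we check that this does not change the topology. Let $a=(W',\mu)$ lie in a generating set $U$ for $\Gamma_0$. The group $\Gamma'_{(W')}$ fixes $a$, and $U$ has finitely many translates under it. The set $\bar X^\flat_{F,S_1}(W')$ is Borel-Serre open, as the inverse image of $\bar X^\flat_{F,v}(W')$ is a union of sets $\bar X_{F,v}(P)$. Its intersection with those translates is a generating set for $\Gamma'$ that contains $a$ and lies in $U$. The converse is symmetric.
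\end{proof}

\subsection{Heights}

\begin{sbpara}\label{adeles}
We use two classical facts \cite[IV, Theorems 2, 5, and 6]{We}. For an idele $b$, put $|b|=\prod_v|b_v|$.
\begin{enumerate}
\item[(A)] The subgroup $F$ of $\A$ is discrete, and $\A/F$ is compact.
\item[(B)] We have $|b|=1$ for $b\in F^\times$, and $\{b\in\A^\times\mid|b|=1\}/F^\times$ is compact.
\end{enumerate}
By (B), for $0<c\le c'$, the ideles $b$ with $c\le|b|\le c'$ lie in $F^\times C$ for some compact $C\subset\A^\times$.
\end{sbpara}

\begin{sbpara}\label{height}
Let $\nu_v$ be the norm on $V_v$ with the standard basis and weights $1$. We also write $\nu_v$ for the norm it induces on $M_v$, for any subquotient $M$ of $V$ over $F$. An \emph{adelic norm} on $M$ is a family $\mu=(\mu_v)_v$ of norms at all places, with $\mu_v=\nu_v$ for almost all $v$. Its \emph{height} function is
$$H_\mu(u)=\prod_v\mu_v(u)\qquad(u\in M\setminus\{0\}),$$
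which depends only on the line $Fu$. A family of norms indexed by $S_1$ is regarded as an adelic norm by using $\nu_v$ outside $S_1$. We note two properties.
\begin{enumerate}
\item[(1)] The height of a vector is at least the height of its image in a subquotient, for the induced norms, provided that this image is nonzero.
\item[(2)] Let $N\subsetneq V$, and let $\gamma\in\GL_d(F)$ lift an element of $\Gamma_0$. For $v\notin S_1$, the map $\gamma\colon V/N\to V/\gamma N$ scales $\nu_v$ by a constant, which is $1$ for almost all $v$. So if $\mu$ is a family of norms on $V/N$ indexed by $S_1$, then $H_{\gamma\mu}\circ\gamma$ is a constant multiple of $H_\mu$.
\end{enumerate}
\end{sbpara}

\begin{sblem}\label{north}
For an adelic norm $\mu$ on $M\ne0$ and $c>0$, only finitely many lines of $M$ have height at most $c$. In particular, $H_\mu$ attains a positive minimum.
\end{sblem}

\begin{proof}
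Identify $M$ with $F^r$. Then $\mu_v(u)=\max_j|u_j|_v$ for almost all $v$, and this holds up to bounded factors at the other places. We may thus replace $H_\mu$ by $H(u)=\prod_v\max_j|u_j|_v$. Given $u\neq0$, let $b_v$ be a coordinate of $u$ of greatest absolute value at $v$. Then $b=(b_v)_v$ is an idele, and $|b|=H(u)\ge1$ by the product formula. If $H(u)\le c$, then by (B) we can scale $u$ so that $b$ lies in a fixed compact set. This puts $u$ in a fixed compact subset of $\A^r$, which meets $F^r$ in a finite set by (A).
\end{proof}

\subsection{Heights near the boundary}\label{near}

\begin{sbpara}\label{isol}
The following notion generalizes the behavior seen in \ref{half}. Let $M$ be a quotient of $V$, let $W$ be a nonzero subspace of $M$, and let $\mu\in X_{W,S_1}$. We say that a net $(x_n)$ in $X_{M,S_1}$ \emph{isolates} $(W,\mu)$ if there are representatives $\tilde x_n$ and $\tilde\mu$ such that
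\begin{enumerate}
\item[(i)] the restriction of $\tilde x_{n,v}$ to $W_v$ converges to $\tilde\mu_v$ for each $v\in S_1$, and
\item[(ii)] for each $c>0$, eventually $H_{\tilde x_n}>c$ on all of $M\setminus W$.
\end{enumerate}
\end{sbpara}

\begin{sbprop}\label{flag}
Suppose that a net $(x_n)$ in $X_{S_1}$ converges to $(P,\mu)\in\bar X_{F,S_1}$ in the Satake topology, and let $(V_i)_{-1\le i\le m}$ be the flag of $P$. For $0\le i\le m$, the net induced on $V/V_{i-1}$ isolates $(V_i/V_{i-1},\mu_i)$.
\end{sbprop}

\begin{proof}
Choose $\tilde x_n$ with $s(\gr_i\tilde x_{n,v})=1$ for all $v\in S_1$. For each $j$, let $\lambda_{n,j}$ and $\tilde\mu_j$ be the representatives of $\gr_jx_n$ and $\mu_j$ with $s=1$ at all $v\in S_1$. By \ref{top}, we have $\lambda_{n,j}\to\tilde\mu_j$. The case $j=i$ is (i).

A vector of $V/V_{i-1}$ outside $V_i/V_{i-1}$ lies in $V_j/V_{i-1}$ and has nonzero image $u$ in $V_j/V_{j-1}$ for some $j>i$. By \ref{height}(1), its height is at least
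$$H_{\gr_j\tilde x_n}(u)=\frac{H_{\lambda_{n,j}}(u)}{\theta_{i+1}(x_n)\cdots\theta_j(x_n)}.$$
Eventually the numerator is at least $\frac12\min H_{\tilde\mu_j}>0$ for all $u$, by \ref{top} and \ref{north}. The denominator tends to $0$, and (ii) follows.
\end{proof}

\begin{sbprop}\label{flat}
If a net $(x_n)$ in $X_{S_1}$ converges to $(W,\mu)\in\bar X^\flat_{F,S_1}$ in the Satake topology, then it isolates $(W,\mu)$.
\end{sbprop}

\begin{proof}
Fix $\tilde\mu$ and a nonzero $w\in W$. For $v\in S_1$ and $y=(W',\mu')\in\bar X^\flat_{F,v}(W)$, let $\tilde y$ be the norm in the class $\mu'$ with $\tilde y(w)=\tilde\mu_v(w)$, extended by $\infty$ on $V_v\setminus W'_v$. Given $c>1$, let $U_v$ be the set of such $y$ satisfying
\begin{align*}
|\log(\tilde y(u)/\tilde\mu_v(u))|&<1/c&&\text{for all }u\in W_v\setminus\{0\},\tag{a}\\
\tilde y(u)&>c\,\nu_v(u\bmod W_v)&&\text{for all }u\in V_v\setminus\{0\}.\tag{b}
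\end{align*}
It contains $(W,\mu_v)$.

We claim that $U_v$ is Borel-Serre open. In any chart, the image of $\pi_v(g,t)$ in $\bar X^\flat_{F,v}$ is represented by the function $f_{g,t}$ of \ref{norm} with basis $(ge_j)_j$ and weights $(t_1\cdots t_{j-1})^{-1}\in(0,\infty]$, where $\infty\cdot0=0$. The value $f_{g,t}(u)$ is lower semicontinuous in $(g,t,u)$. Suppose that $(g_0,t_0)$ maps into $U_v$. Then $W\subset Fe_1+\dots+Fe_k$ for some $k$ such that the first $k$ weights are finite at $t_0$. So $f_{g,t}(u)$ is finite and continuous for $(g,t)$ near $(g_0,t_0)$ and $u\in W_v$. Near $(g_0,t_0)$, the function $\tilde y=\tilde\mu_v(w)f_{g,t}/f_{g,t}(w)$ has the same two properties. The inequalities (a) and (b) are strict, and by homogeneity they need only be tested on compact sets of vectors $u$. They therefore persist near $(g_0,t_0)$, which proves the claim.

Let $U=\bar X^\flat_{F,S_1}\cap\prod_{v\in S_1}U_v$. Let $h>0$ be the minimum of $H_\nu$ on $V/W$, or $1$ if $W=V$. Each $x\in U\cap X_{S_1}$ satisfies (a) at all $v\in S_1$, and multiplying (b) over $S_1$ gives
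\begin{equation*}
H_{\tilde x}>ch\quad\text{on }V\setminus W.\tag{c}
\end{equation*}
Let $\gamma$ be a lift of an element of $\Gamma_{0,(W)}$ that is the identity on $W$. Then $\gamma\tilde x$ agrees with $\tilde x$ on $W$, so it is the chosen representative of $\gamma x$. Evaluating \ref{height}(2) at $w$ shows that $H_{\gamma\tilde x}\circ\gamma=H_{\tilde x}$. Thus (a) and (c) hold at every point of $\Gamma_{0,(W)}U\cap X_{S_1}$. The set $\Gamma_{0,(W)}U$ is a Satake neighborhood of $(W,\mu)$, so it eventually contains $x_n$. Since $c$ is arbitrary and the representatives do not depend on it, we obtain (i) and (ii).
\end{proof}

\section{Arithmetic quotients}\label{quot}

\subsection{Statement of the main theorem}

\begin{sbpara}\label{setup}
Let $\bar X$ be $\bar X_{F,S_1}$ or $\bar X^\flat_{F,S_1}$, with either of its topologies. Let $S=S_1\amalg S_2$ with $S_2$ finite, let $K\subset G(\A^S)$ be a compact open subgroup, and put $\Gamma_K=G(F)\cap K$. Set
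$$Z=X_{S_2}\times G(\A^S)/K,\qquad\fX=X_{S_1}\times Z,\qquad\bar\fX=\bar X\times Z.$$
We call the fibers of $\bar\fX$ over the discrete set $G(\A^S)/K$ its \emph{sheets}. The sheet over the coset $K$ is $\bar X\times X_{S_2}$, and its stabilizer in $G(F)$ is $\Gamma_K$.
\end{sbpara}

\begin{sbthm}[Fukaya-Kato-Sharifi]\label{main}\
\begin{enumerate}
\item[(1)] For every subgroup $\Gamma$ of $G(F)$, the space $\Gamma\bs\bar\fX$ is Hausdorff. The space $G(F)\bs\bar\fX$ is compact.
\item[(2)] For every subgroup $\Gamma$ of $\Gamma_K$, the space $\Gamma\bs(\bar X\times X_{S_2})$ is Hausdorff. When $[\Gamma_K:\Gamma]$ is finite, it is also compact.
\end{enumerate}
\end{sbthm}

\subsection{The Hausdorff property}\label{haus}

The next lemma is the heart of the proof.

\begin{sblem}\label{key}
Let $N$ and $N'$ be proper subspaces of $V$, and let $\gamma_n\in\Gamma_0$ satisfy $\gamma_nN=N'$. Suppose that a net $(x_n)$ in $X_{V/N,S_1}$ isolates $(W,\mu)$ and that $(\gamma_nx_n)$ isolates $(W',\mu')$. Then eventually $\gamma_nW=W'$ and $\gamma_n\mu=\mu'$.
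\end{sblem}

\begin{proof}
Let $H_n$ and $H'_n$ be the heights of representatives of $x_n$ and $\gamma_nx_n$ as in \ref{isol}. By \ref{isol}(i), eventually $\frac12H_{\tilde\mu}\le H_n\le2H_{\tilde\mu}$ on $W$. With \ref{isol}(ii) and \ref{north}, this gives:
\begin{enumerate}
\item[($*$)] For each $c>0$, there is a finite set of lines of $W$ that eventually contains every line of $V/N$ on which $H_n\le c$. Moreover, the $H_n$ eventually have a common positive lower bound.
\end{enumerate}
The same holds for $H'_n$ and $W'$.

Lift $\gamma_n$ to $\GL_d(F)$. By \ref{height}(2), we have $H'_n\circ\gamma_n=c_nH_n$ with $c_n>0$. Fixing a nonzero $w'\in W'$, we see that $c_n=H'_n(w')/H_n(\gamma_n^{-1}w')$ is eventually bounded above. Hence so is $H'_n(\gamma_nw)=c_nH_n(w)$, for each nonzero $w\in W$. By ($*$), the line through $\gamma_nw$ eventually lies in a fixed finite set of lines of $W'$.

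Apply this to the members of a basis of $W$ and to their sum. We find that eventually $\gamma_nW\subset W'$, and by symmetry $\gamma_nW=W'$. An isomorphism $W\to W'$ is determined up to a scalar by the images of the lines through these vectors. So the restrictions $\gamma_n|_W$ eventually fall into finitely many classes modulo $F^\times$, and eventually only into classes that occur cofinally. If the class of $\sigma$ occurs cofinally, then along the corresponding subnet, $(\gamma_nx_n)|_{W'}=\sigma(x_n|_W)$ converges to both $\mu'$ and $\sigma\mu$. Thus $\sigma\mu=\mu'$.
\end{proof}

We deduce the separation property of \cite[4.5.3]{FKS}.

\begin{sbprop}\label{sep}
Any two points $a,a'\in\bar\fX$ have open neighborhoods $U,U'$ such that $\gamma U\cap U'=\varnothing$ for all $\gamma\in G(F)$ with $\gamma a\ne a'$.
\end{sbprop}

\begin{proof}
By \ref{basic}(1), we may assume that $\bar X$ has the Satake topology. Write $a=(x,z)$ and $a'=(x',z')$ in $\bar X\times Z$, and suppose that the assertion fails. A nonempty set $U\cap\gamma^{-1}U'$ is open and so meets $\fX$, by \ref{basic}. We therefore have nets $\gamma_n\in G(F)$ and $(x_n,z_n)\in\fX$, indexed by the pairs $(U,U')$, with
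$$(x_n,z_n)\to a,\qquad\gamma_n(x_n,z_n)\to a',\qquad\gamma_na\ne a'\ \text{ for all }n.$$

The places of $S_2$ are non-archimedean and $G(\A^S)/K$ is discrete, so \ref{disc} shows that eventually $\gamma_nz=z'$. The set $\{g\in G(\A^{S_1})\mid gz=z'\}$ is compact by \ref{action}, and hence it meets finitely many cosets $gK_0$. After passing to a subnet, all $\gamma_n$ lie in one coset $\eta\Gamma_0$ with $\eta\in G(F)$. Replacing $\gamma_n$ by $\eta^{-1}\gamma_n$ and $a'$ by $\eta^{-1}a'$, we may assume that $\gamma_n\in\Gamma_0$. We obtain a contradiction by showing that eventually $\gamma_nx=x'$.

If $\bar X=\bar X^\flat_{F,S_1}$, this follows from \ref{flat} and \ref{key} with $N=N'=0$.

If $\bar X=\bar X_{F,S_1}$, write $x=(P,\mu)$ and $x'=(P',\mu')$, with flags $(V_i)_i$ and $(V'_i)_i$. Suppose that eventually $\gamma_nV_{i-1}=V'_{i-1}\ne V$, as holds for $i=0$. By \ref{flag} and \ref{key} with $N=V_{i-1}$ and $N'=V'_{i-1}$, eventually $\gamma_nV_i=V'_i$ and $\gamma_n\mu_i=\mu'_i$. After at most $d$ steps, both flags reach $V$ together, and we are done.
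\end{proof}

\begin{sbpara}\label{pfH}
We prove the Hausdorff assertions of Theorem \ref{main}. If $a$ and $a'$ lie in different $\Gamma$-orbits, then the sets $\Gamma U$ and $\Gamma U'$ given by \ref{sep} are disjoint, open, and $\Gamma$-stable. This treats (1). For (2), intersect them with the sheet $\bar X\times X_{S_2}$.
\end{sbpara}

\subsection{Compactness}\label{comp}

\begin{sbpara}
From now on, $(e_j)_j$ is the standard basis of $V$, and $B_u$ and $\pi_v$ refer to it. Fix an idele $\tau$ with $|\tau_v|>1$ for $v\in S_1$ and $\tau_v=1$ for $v\notin S_1$. Put
$$A=\{\diag(\tau^{k_1},\dots,\tau^{k_d})\mid k_j\in\Z,\ k_1\ge\dots\ge k_d\}.$$
For $y\in\A^d$, put $\|y\|=\prod_v\nu_v(y_v)$. This function is bounded on compact sets, and $\|by\|=|b|\,\|y\|$ for $b\in\A^\times$. Elements of a compact subset of $\GL_d(\A)$ change it by factors that are bounded above and away from zero.
\end{sbpara}

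\begin{sbprop}\label{red}
We have $\GL_d(\A)=\GL_d(F)B_u(\A)AC_d$ for some compact subset $C_d$ of $\GL_d(\A)$.
\end{sbprop}

\begin{proof}
The case $d=1$ follows from (B), as $|\tau|>1$. Let $d\ge2$ and $g\in\GL_d(\A)$. The function $u\mapsto\|g^{-1}u\|$ on $V\setminus\{0\}$ is the height of the adelic norm $(g_v\nu_v)_v$. By \ref{north}, after multiplying $g$ on the left by an element of $\GL_d(F)$, we may assume that it is smallest at $e_1$. Left multiplication by $F^\times\times\GL_{d-1}(F)$ preserves this condition.

By the Iwasawa decomposition, $g$ is an upper triangular matrix times an element of the compact group $J$ fixing all $\nu_v$. Apply the cases $1$ and $d-1$ to the two diagonal blocks of this matrix. We may then assume that
$$g\in h\cdot\diag(C_1,C_{d-1})J,\qquad h\in B_u(\A)\diag(\tau^{k_1},\dots,\tau^{k_d}),\qquad k_2\ge\dots\ge k_d.$$
It suffices to find an integer $k_0$, independent of $g$, with $k_2-k_1\le k_0$. Indeed, we can then replace $k_1$ by $k_1+k_0$ and take $C_d=\diag(\tau^{-k_0}C_1,C_{d-1})J$.

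The matrix $h$ acts on $\A^2=\A e_1+\A e_2$ with determinant $\tau^{k_1+k_2}$. By (A), we can fix a compact set $\Omega\subset\A^2$ whose Haar measure exceeds that of $\A^2/F^2$. Let $k=\lfloor(k_1+k_2)/2\rfloor$. The measure of $\tau^{-k}h\Omega$ is at least that of $\Omega$, so two of its points differ by a nonzero $u\in F^2$. Then $h^{-1}u\in\tau^{-k}(\Omega-\Omega)$, and
$$|\tau|^{-k_1}=\|h^{-1}e_1\|\ll\|g^{-1}e_1\|\le\|g^{-1}u\|\ll\|h^{-1}u\|\ll|\tau|^{-k},$$
with implied constants independent of $g$. Hence $k-k_1$ is bounded above, and so is $k_2-k_1$.
\end{proof}

\begin{sbprop}\label{cover}
We have $\bar\fX=G(F)\Sigma$ for some compact subset $\Sigma$ of $\bar\fX$.
\end{sbprop}

\begin{proof}
The group $\GL_d(\A)$ acts continuously on $\fX$, and by \ref{action} some compact set meets every orbit. By \ref{red}, we then have $\fX=G(F)B_u(\A)AC$ with $C\subset\fX$ compact. The ratios $r_j/r_{j+1}$ are continuous on $X_v$, so there are compact sets $L\subset\R_{>0}^{d-1}$ and $C_Z\subset Z$ such that
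$$C\subset B_u(\A)C',\qquad\text{where }C'=\prod_{v\in S_1}\pi_v(\{1\}\times L)\times C_Z.$$
Applying (A) to one superdiagonal after another gives $B_u(\A)=B_u(F)D$ with $D\subset B_u(\A)$ compact. Since $A$ normalizes $B_u(\A)$, we obtain
$$\fX=G(F)DAC'.$$

An element $\diag(\tau^{k_1},\dots,\tau^{k_d})$ of $A$ acts trivially on $Z$. For $v\in S_1$, it sends $\pi_v(1,t)$ to $\pi_v(1,(|\tau_v|^{-l_j}t_j)_j)$, where $l_j=k_j-k_{j+1}\ge0$. We now allow $l_j=\infty$ and consider the map
\begin{gather*}
D\times(\Z_{\ge0}\cup\{\infty\})^{d-1}\times L^{S_1}\times C_Z\to\bar X_{F,S_1}\times Z,\\
(g,l,t,z)\mapsto\Big(\big(\pi_v(g_v,(|\tau_v|^{-l_j}t_{v,j})_j)\big)_{v\in S_1},\ gz\Big).
\end{gather*}
It is well defined, because the $j$th coordinate vanishes exactly when $l_j=\infty$, whatever $v$ is. Its source is compact, and it is continuous for the Borel-Serre topology. By \ref{basic}(1), its image $\Sigma$ in $\bar\fX$ is compact, and $\Sigma$ contains $DAC'$.

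The image of $\Sigma$ in $G(F)\bs\bar\fX$ is closed, as this space is Hausdorff by \ref{pfH}. It contains the image of $\fX$, which is dense by \ref{basic}(2). It is therefore the whole space.
\end{proof}

\begin{sbpara}
We finish the proof of Theorem \ref{main}. Part (1) follows from \ref{cover}. For (2), note that $\Sigma$ meets only finitely many sheets. For each of these that can be carried to the sheet $Y=\bar X\times X_{S_2}$ by an element of $G(F)$, choose one such element $\eta$. The union $\Sigma'$ of the sets $\eta\Sigma\cap Y$ is compact. Write a point of $Y$ as $\gamma a$ with $\gamma\in G(F)$ and $a\in\Sigma$, and let $\eta$ be the element chosen for the sheet of $a$. Then $\gamma\eta^{-1}\in\Gamma_K$ and $\eta a\in\Sigma'$. Thus $Y=\Gamma_K\Sigma'$. If $\Gamma_K=\Gamma R$ with $R$ finite, then the compact set $R\Sigma'$ maps onto $\Gamma\bs Y$. \qed
\end{sbpara}

\subsection{Supplements}

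\begin{sbpara}
Theorem \ref{intro} is the case $K=\prod_{v\notin S}\PGL_d(O_v)$ of \ref{main}(2), once we know that the dense subset $X_{S_1}$ of $\bar X$ is open and inherits its usual topology. It is open because it equals $\bar X_{F,S_1}(G)$ (resp., $\bar X^\flat_{F,S_1}(V)$).

Each chart restricts to a continuous surjection $B_u(F_v)\times\R_{>0}^{d-1}\to X_v$. This map is proper, since the weights are continuous and the norm $\mu$ with basis $(ge_j)_j$ satisfies $|(g^{-1})_{ij}|\le\mu(e_j)/r_i$. It is thus a quotient map, and the Borel-Serre topologies induce the usual topology on $X_{S_1}$. So do the Satake topologies, by \ref{basic}(1) and the case $P=G$ of \ref{Sat} (resp., $W=V$ of \ref{Satflat}).
\end{sbpara}

\begin{sbpara}
As observed in \cite[\S4.1]{FKS}, the theorem implies that the Borel-Serre and Satake topologies agree on each compact quotient in \ref{main}: the identity map from the first to the second is a continuous bijection of compact Hausdorff spaces.
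\end{sbpara}

\end{document}
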